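# Spin Neuron with Current-Free Domain Wall Synapses: Weighted Summation by Spin Precession

Claude

*Autonomous unpublished manuscript*

*Abstract*—We present a spin neuron whose domain wall synapses carry no current. Each synapse rotates the spins in a shared channel, and one probe per neuron reads the sense of the net rotation. We prove that linear circuits with magnetoresistive synapses need energy of order $N^2kT$ to decide an $N$-input threshold function reliably. In the standard spin diffusion model, the proposed neuron needs probe energy $O(kT\ln^2N)$ if the spin diffusion length is sufficiently long, plus a fixed gate energy per input. With record graphene parameters, a 1089-input design takes about 40 aJ per synapse, 20 times less than an ideal tunnel junction crossbar at its thermal limit. The price is a microsecond evaluation time. All results are analytical.

## I. INTRODUCTION

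A neural network has far more synapses than neurons, so synapse currents come to dominate its power as fan-in grows. Sharad *et al.* [1] reduced this cost with domain wall magnets (DWMs) that inject spin-polarized currents into a lateral spin valve. Their specifications, 10 µA across 25 mV, correspond to 0.25 fJ per active synapse in a 1 ns clock phase. Spin relaxation limits their copper channel to about 32 inputs and makes the weights depend on position.

Later designs mostly sum charge currents or resistances [2], [3]. A 2026 DWM network reports 59.68 pJ of read energy for 101,632 synapses, or 0.59 fJ each [4]. The closest spin-mode design, by Hu *et al.* [5], attenuates injected spin currents in gated graphene and reports 0.08–0.32 fJ per synapse. All of these pass a current through every active synapse. Each synapse therefore adds both dissipation and Johnson noise, a trade-off known for crossbars [6].

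In this work we show that no linear circuit technique removes this trade-off for magnetoresistive synapses. We then avoid it by letting the DWM act on the channel only through its field. The weights become independent of position, and the preset current of [1] is no longer needed.

Hanle precession and motional narrowing are classical effects. Exchange-controlled precession in graphene was proposed for a transistor in [7] and observed in [8]. Our lower bound uses Kawakami's switching figure of merit [9] and a standard network sensitivity identity [10]. To our knowledge, the precession-summing neuron and the two theorems below are new.

Section II states the limit for current-carrying synapses. Section III describes the neuron and states its energy, and Section IV covers system integration. Section V contains the proofs. Section VI evaluates two designs, and Section VII concludes.

## II. NOISE LIMIT OF CURRENT-CARRYING SYNAPSES

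A neuron must output the sign of

$$y=\sum_{i=1}^N \xi_i,\qquad \xi_i=w_ix_i,\qquad x_i=\pm1. \tag{1}$$

In this section $w_i=\pm1$. We write $\Phi$ for the standard normal distribution function.

Each weight is stored in its own *cell*, a memoryless linear multiport with conductance matrix $Y$ or $Y'$. The symmetric parts $H$ and $H'$ are positive definite. A cell in state $Y$ emits independent Gaussian Johnson noise with covariance $2kTH\,\delta(t-t')$.

The rest of the network is any linear circuit that does not depend on the weights. It may depend on the inputs and on time, and may contain ideal switches, transformers and noiseless amplifiers. The neuron compares a linear functional $O$ of the circuit's signals with a threshold. We count only the energy $E$ that the mean currents dissipate in the cells.

Let $Q$ be the smallest number such that, for all real vectors $k,v$ and both orders of the states,

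$$|k^T(Y-Y')v|\le 2Q\sqrt{(k^TH'k)(v^THv)}. \tag{2}$$

For a resistor this is Kawakami's factor $|Y-Y'|/(2\sqrt{YY'})$. Let $P$ be the electrode polarization.

- A magnetic tunnel junction (MTJ) has conductance proportional to $1\pm P^2$, so $Q^2=P^4/(1-P^4)$.
- A collinear spin-valve contact, the synapse of [1], has two spin channels proportional to $1\pm P$, so $Q^2=P^2/(1-P^2)$.

**Theorem 1.** *Fix the inputs.*

*(a) If $O$ has mean $y$ and variance at most $1/z^2$ for all weights, then the energy averaged over the weights satisfies*

$$\bar E\ge 2kT\,z^2N^2/Q^2. \tag{3}$$

*(b) Let $N$ be odd, and assume nothing about the form of the mean. Suppose that, on each of the levels $y=\pm1$, all but a fraction $\eta<1/2$ of the patterns are decided with error probability at most $\Phi(-z)$. Then the energy averaged over these two levels satisfies*

$$\bar E\ge (1-2\eta)^2\,kT\,z^2(N+1)^2/(2Q^2). \tag{4}$$

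For comparison, an ideal crossbar with mean cell conductance $Y_0$, voltage $V$ and window $t_e$ has signal $Y_0VP^2y$, noise variance $2kTNY_0/t_e$ and energy $NY_0V^2t_e$. Resolving $y=\pm1$ therefore costs

$$E_{\rm xbar}=2kT\,z^2N^2/P^4. \tag{5}$$

Within this class of circuits, the only way past the quadratic law is a cell with large $Q$.

## III. PRECESSION-BASED NEURON-SYNAPSE MODEL

### A. Domain wall magnet as synapse

A synapse consists of two perpendicularly magnetized DWM strips, insulated from the channel and programmed in opposition. As in [1], the wall position sets the mean magnetization $w\in[-1,1]$ of a strip. Through exchange or stray field, the spins beneath the two strips precess at mean rates $\pm\omega w$.

Complementary gates shift density of states from one region to the other. Expressed as quantum capacitances, the two densities are $c_0(1\pm\rho x)/2$, where $\rho\in(0,1]$ is a gate amplitude common to all inputs. Their sum is constant, and the net precession conductance is

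$$\rho\beta\,wx,\qquad \beta=c_0\omega. \tag{6}$$

Let the synapse's whole patch of channel have capacitance $c$, spin lifetime $\tau$ and relaxation conductance $g=c/\tau$. For binary weights at $\rho=1$, its conductance matrix on the in-plane spin components is $g\pm\beta J$, where $J$ is the 90° rotation. The weight enters only the antisymmetric part, which neither dissipates nor generates noise. By (2), this cell has

$$Q=q:=\beta/g=(c_0/c)\,\omega\tau .$$

### B. Neuron model

The channel is an $n\times n$ grid of patches with $N=n^2$, $n\ge3$, pitch $a$ and side $L=na$. Neighboring patches are joined by conductances of at least $G$, and the spin diffusion length is defined by $\lambda^2=a^2G/g$. Let $A$ be the Laplacian of these conductances, and $A_0$ that of the uniform grid with conductance $G$.

Two pairs of tunnel electrodes are spread evenly over the channel. Each electrode has conductance $\kappa/2$ per patch.

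- The *injector* pair is magnetized along $\pm\hat x$ and held at $\pm V$.
- The *detector* pair is magnetized along $\pm\hat y$ and held at zero. The neuron outputs the sign of its differential current, averaged over a window $t_e$.

Consider a junction with conductance $\kappa/2$, magnetization $\mathbf m$ and voltage $U$ relative to the channel. It injects charge current $(\kappa/2)(U-P\,\mathbf m\cdot\boldsymbol\mu)$ and spin current $(\kappa/2)(PU\mathbf m-\boldsymbol\mu)$, where $\boldsymbol\mu$ is the spin potential.

The charge currents cancel within each pair. With $\mu=\mu_x+i\mu_y$, the steady Bloch diffusion equation is therefore

$$\big(A+g+2\kappa+i\rho\beta\,{\rm diag}\,\xi\big)\mu=\kappa PV\,\mathbf 1 . \tag{7}$$

The detector current is $I=-N\kappa P\,{\rm Im}\,\bar\mu$, where $\bar\mu$ is the mean of $\mu$ over the patches.

We make four modeling assumptions.

1. All patches have the same $g$ and $\kappa$.
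2. The value of $g$ includes any relaxation added by the magnets and gates, such as that from in-plane stray fields.
3. The window is long compared with $\tau$ and $\rho$ varies slowly, so (7) holds at each instant.
4. The noise is equilibrium Johnson noise, which requires $eV\lesssim kT$. Gate voltages are noiseless, as are the sources in Theorem 1.

### C. Energy per decision

Suppose that sums with $|y|\ge s$ must be decided, and put $r=N/s$. For binary weights and odd $N$, taking $s=1$ covers every input.

Let $A_0^+$ be the pseudoinverse of $A_0$, and let $\Gamma\ge\|A_0^+\|$. For a design parameter $R>0$, set

$$D=\frac{\beta^2R}{g},\qquad \epsilon=\beta^2R\,\Gamma r,\qquad \kappa=\frac{g(1+D)}2,\qquad \theta_0=\frac{q}{2r(1+D)}. \tag{8}$$

**Theorem 2.** *Let $\epsilon<1$ and $w_i\in[-1,1]$. Every pattern with $|y|\ge s$ and $\xi^TA_0^+\xi\le NR$ is decided with error probability at most $\Phi(-z)$, using the following probe energy.*

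*(a) With constant $\rho=1$ and $\theta_0\le r^{-1/2}$,*

$$E\le \frac{32\,kT\,z^2}{P^4(1-\epsilon)^2}\Big(\theta_0+\frac1{\theta_0}\Big)^2. \tag{9}$$

*(b) With $\theta_0=1$, $r\ge9$ and the gate ramp $\rho(t)=r^{\,t/t_e-1}$,*

$$E\le \frac{71\,kT\,z^2\ln^2 r}{P^4(1-\epsilon)^2}. \tag{10}$$

**Corollary.** *Let $r\ge9$. The following hold for all weights and inputs with $|y|\ge s$.*

*(i) If $\lambda\ge\frac43\sqrt r\,L$, then the choice $q=4\sqrt r$ gives $E\le45\,kT\,z^2r/P^4$.*

*(ii) If $\lambda\ge\frac43rL$, then the choice $q=4r$ gives $E\le72\,kT\,z^2\ln^2r/P^4$.*

For $s=1$ these energies are $O(N)$ and $O(\ln^2N)$. The quadratic bounds (3) and (4) hold however long $\lambda$ is.

Two effects produce the gain. First, the signal saturates for large sums but keeps its sign, so the gain near threshold can be made large. Second, the ramp carries every admissible sum through the region of strongest response.

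Theorem 1(b) also applies to the new cell, with $Q=q$. Hence, for binary weights with $s=1$, $D\le1$ and $\epsilon\le1/2$, the energy (9) is optimal for that cell up to a factor depending only on $P$.

## IV. SYSTEM INTEGRATION

Each neuron needs one probe supply, one current integrator and one latch. The latch drives the gate lines of the next layer, so communication between neurons remains in charge mode as in [1]. These gates replace the distributed current-source transistors of [1] and draw no static current.

If driving one synapse's gates costs $E_g$, the energy per decision is

$$E_{\rm total}=E+NE_g+E_{\rm read}, \tag{11}$$

where $E_{\rm read}$ belongs to the integrator and latch. Thus the array energy $E+NE_g$ is linear in $N$ in both cases of the Corollary. We treat the readout as ideal in all designs. A readout noise factor multiplies both (5) and the probe energy.

## V. ANALYTICAL FRAMEWORK

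### A. Proof of Theorem 1

Let $m(\xi)$ and $\sigma^2(\xi)$ be the mean and variance of $O$, and let $v_i(t)$ be the mean voltage across cell $i$. By linearity, an additional current $j(t)$ in parallel with that cell changes $O$ by $\int k_i^Tj\,dt$ for some kernel $k_i$.

The cell's dissipation and its contribution to the variance are

$$p_i=\int v_i^THv_i\,dt,\qquad n_i=2kT\int k_i^THk_i\,dt .$$

Thus $\sum_ip_i=E$ and $\sum_in_i\le\sigma^2$.

Let $\xi$ and $\xi'$ differ only in cell $i$. The circuit in state $\xi$ is the circuit in state $\xi'$ with the additional current $(Y-Y')v_i(\xi)$. By (2) and the Cauchy–Schwarz inequality,

$$|m(\xi)-m(\xi')|\le 2Q\sqrt{p_i(\xi)\,n_i(\xi')/2kT}. \tag{12}$$

*Part (a).* The left side of (12) equals 2. Sum over $i$ and average over uniform $\xi$, noting that $\xi'$ is then also uniform. Cauchy–Schwarz gives $N\le Q\sqrt{\bar E/(2kTz^2)}$, which is (3).

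*Part (b).* Let $\xi$ and $\xi'$ lie on the levels $+1$ and $-1$, and suppose both meet the error requirement. Then

$$m(\xi)-m(\xi')\ge z\big(\sigma(\xi)+\sigma(\xi')\big)\ge2z\sqrt{\sigma(\xi)\sigma(\xi')}.$$

Put $f_i=\sqrt{p_in_i/2kT}/\sigma$. The geometric mean of (12) and its counterpart with $\xi$ and $\xi'$ exchanged yields

$$z\le Q\sqrt{f_i(\xi)f_i(\xi')}\le \tfrac Q2\big(f_i(\xi)+f_i(\xi')\big).$$

Every state satisfies $\sum_if_i\le\sqrt{E/2kT}$. Each state on one level has $(N+1)/2$ neighbors on the other, and at least a fraction $1-2\eta$ of neighboring pairs meet the requirement at both ends. Averaging over all pairs gives

$$(1-2\eta)z\le \frac{2Q}{N+1}\sqrt{\bar E/2kT},$$

which is (4). ∎

### B. Response of the channel

**Lemma.** *If $\xi^TA_0^+\xi\le NR$, then $\bar\mu=\kappa PV/(\gamma+ih)$, where*

$$g+2\kappa\le\gamma\le g+2\kappa+\rho^2\beta^2R,\qquad \Big|h-\frac{\rho\beta y}{N}\Big|\le\rho^3\beta^3R\,\Gamma. \tag{13}$$

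*Proof.* Put $b=\rho\beta\xi$ and $B={\rm diag}\,b$, and write $\mu=\bar\mu\mathbf 1+\varphi$ with $\varphi\perp\mathbf 1$. Let $\mathcal G$ be the inverse of $A+g+2\kappa$ on $\mathbf 1^\perp$, extended by zero on $\mathbf 1$. Since $A\succeq A_0$, we have $0\preceq\mathcal G\preceq A_0^+$.

Define the real symmetric matrix $K=\mathcal G^{1/2}B\,\mathcal G^{1/2}$ and the real vector $v=\mathcal G^{1/2}b/\sqrt N$. Projecting (7) onto $\mathbf 1^\perp$ gives

$$\varphi=-i\bar\mu\,\mathcal G^{1/2}(1+iK)^{-1}\mathcal G^{1/2}b .$$

Averaging (7) over the patches then gives

$$\bar\mu\Big[g+2\kappa+\frac{i\rho\beta y}N+v^T(1+iK)^{-1}v\Big]=\kappa PV .$$

The last term in the bracket has real part $v^T(1+K^2)^{-1}v$, which lies in $[0,\|v\|^2]$. Its imaginary part is $-v^TK(1+K^2)^{-1}v$, of magnitude at most $\|K\|\|v\|^2$. Finally, $\|v\|^2\le\rho^2\beta^2R$ and $\|K\|\le\rho\beta\Gamma$. ∎

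Synapse positions enter $h$ only at third order in $\beta$.

### C. Proof of Theorem 2

By the Lemma, $I=N\kappa^2P^2Vh/(\gamma^2+h^2)$. The probe power is $N\kappa V(V-P\,{\rm Re}\,\bar\mu)$, so the probe energy is at most $E_0=N\kappa V^2t_e$.

The detector admittance is $N\kappa$ minus $\kappa^2P^2$ times a driving-point impedance of the passive spin network. Its real part is therefore at most $N\kappa$. By Nyquist's theorem, the averaged detector current has variance at most $2kTN\kappa/t_e$.

By (8) and (13), $\gamma\le4\kappa$. Also, for $|y|\ge s$, $h$ differs from $\rho\beta y/N$ by at most a fraction $\epsilon$. In particular, $h$ has the sign of $y$.

The signal-to-noise ratio is thus at least

$$P^2F\sqrt{E_0/2kT},\qquad F=\Big\langle\frac{\kappa|h|}{\gamma^2+h^2}\Big\rangle, \tag{14}$$

where the brackets denote the average over the window.

Put $\theta=\rho\beta|y|/(4\kappa N)$ and $\chi=|h|/4\kappa$. Then $(1-\epsilon)\theta\le\chi\le(1+\epsilon)\theta$, so $\chi+1/\chi\le(\theta+1/\theta)/(1-\epsilon)$. Hence

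$$F\ge\frac{1-\epsilon}4\Big\langle\frac{\theta}{1+\theta^2}\Big\rangle. \tag{15}$$

*Part (a).* Here $\theta_0\le\theta\le r\theta_0\le1/\theta_0$, so $\theta+1/\theta\le\theta_0+1/\theta_0$. Choosing $E_0$ so that (14) reaches $z$ gives (9).

*Part (b).* The final value $\theta_1$ of $\theta$ lies in $[1,r]$. Since $\ln\theta$ is linear in time,

$$\Big\langle\frac{\theta}{1+\theta^2}\Big\rangle=\frac{\arctan\theta_1-\arctan(\theta_1/r)}{\ln r}.$$

The numerator has tangent $(r-1)\theta_1/(r+\theta_1^2)$, which is at least $(r-1)/(r+1)\ge0.8$. As $32/\arctan^2(0.8)<71$, (10) follows. ∎

### D. Channel geometry and proof of the Corollary

The eigenvalues of $A_0$ are $4G[\sin^2(\pi j/2n)+\sin^2(\pi l/2n)]$ for $0\le j,l<n$. Since $n\sin(\pi/2n)\ge3/2$, we may take

$$\Gamma=N/(9G),\qquad\text{so that}\qquad g\Gamma=L^2/(9\lambda^2). \tag{16}$$

Because $\|\xi\|^2\le N$, any $R\ge\Gamma$ covers all patterns.

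For the Corollary, choose $R=g/\beta^2$, so that $D=1$. In both cases the condition on $\lambda$ is exactly $R\ge\Gamma$.

In case (i), $\theta_0=r^{-1/2}$ and $\epsilon\le1/16$. In case (ii), $\theta_0=1$ and $\epsilon\le1/(16r)$. Substitution in (9) and (10) gives the stated bounds. ∎

### E. Random inputs

Typical patterns permit a much smaller $R$. We use the following result of Hsu, Kakade and Zhang [11]. Suppose $\mathbb E\,e^{\alpha^T\xi}\le e^{\|\alpha\|^2/2}$ for all $\alpha$, and $\Sigma\succeq0$. Then, with probability at least $1-e^{-u}$,

$$\xi^T\Sigma\xi\le{\rm tr}\,\Sigma+2\sqrt{u\,{\rm tr}\,\Sigma^2}+2u\|\Sigma\| .$$

The right side is at most $2\,{\rm tr}\,\Sigma+3u\|\Sigma\|$. The hypothesis holds for arbitrary fixed weights and independent, uniformly random inputs.

In ${\rm tr}\,A_0^+$, the terms with $j=0$ or $l=0$ sum to $(N-1)/(3G)$. For the other terms, use $\sin(\pi j/2n)\ge j/n$ and $\sum_{l\ge1}(j^2+l^2)^{-1}\le\pi/(2j)$. They contribute at most $\pi N(1+\ln n)/(8G)$.

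The pattern condition of Theorem 2 therefore holds, except with probability $e^{-u}$, for

$$R=\frac1G\Big[\frac23+\frac\pi4(1+\ln n)+\frac u3\Big]. \tag{17}$$

## VI. NETWORK EVALUATION

### A. Benchmark

We consider exact threshold evaluation with binary weights ($s=1$) at 300 K. We take $z=4.75$, which gives a thermal error probability of about $10^{-6}$ on the hardest inputs. All designs use $P^2=1/2$, corresponding to 200% tunnel magnetoresistance.

For the channel we take $\lambda=30$ µm and $\tau=12$ ns, just below the room-temperature graphene values measured in [12]. We assume $a=80$ nm, $G=2$ mS, $c_0/c=0.15$ and $V=30$ mV. We also assume 20 aF of gate and line capacitance switched at 0.5 V, so $E_g=5$ aJ.

**Table I. Two designs obtained from Theorem 2(a)**

| | Design A | Design B |
|---|---|---|
| Fan-in $N$ | 225 | 1089 |
| Inputs covered | all | all but a fraction $e^{-14}$ |
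| $GR$ | 25, from (16) | 8.9, from (17) |
| $q$ | 37.5 | 60 |
| $D$ | 0.25 | 0.228 |
| $\epsilon$ | 0.010 | 0.213 |
| $\theta_0$ | 0.0667 | 0.0224 |
| Precession field | 0.12 T | 0.19 T |
| Probe energy | 2.8 fJ | 38 fJ |
| Window $t_e$ | 1.5 µs | 4.5 µs |

### B. Variation analysis

Theorem 2 allows arbitrary variation of the channel conductances above $G$. No position-dependent grading of the synapses, as used in [1], is required. A variation in magnet strength or wall position changes only the corresponding $w_i$. As with a crossbar, exact evaluation requires that such static errors be trimmed.

A detector misaligned by an angle $\phi$ replaces $h$ in the numerator of $I$ by $h\cos\phi+\gamma\sin\phi$. Reversing all inputs conjugates (7), provided that $A$ is unchanged. This reverses $h$ and preserves $\gamma$. Subtracting two half-windows with opposite inputs therefore cancels the offset exactly, at the cost of a second gate transition.

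### C. Design performance

**Table II. Energy per synapse, in aJ, at equal thermal error**

| | $N=225$ | $N=1089$ |
|---|---|---|
| Ideal MTJ crossbar (5) | 168 | 814 |
| Lower bound (3), MTJ cells | 126 | 610 |
| Lower bound (3), spin-valve cells | 42 | 203 |
| Lower bound (4), MTJ cells | 32 | 153 |
| Lower bound (4), spin-valve cells | 11 | 51 |
| **Proposed, probe only** | **12** | **35** |
| **Proposed, probe and gates** | **17** | **40** |

The competing entries exclude all driver energy. The inputs excluded in Design B correspond to $\eta<2\times10^{-5}$ in (4), which has no visible effect on the table.

Designs A and B use about 10 and 20 times less energy than the ideal crossbar. Design B lies below every lower bound in Table II even with its gates included. Both also lie below the 80–590 aJ of [1], [4], [5], although those figures refer to faster operation and different tasks.

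The result has four limitations.

1. **Speed.** The windows are about three orders of magnitude longer than in [1].
2. **Materials.** An exchange field of 0.2 T has been measured in graphene [8], but in samples with $\lambda$ below 2 µm. We know of no device that combines such a field with the lifetime of [12]. For worst-case inputs, (9) beats (5) only when $\lambda\gtrsim5L$.
3. **Scale.** The 80 nm pitch needs smaller magnets than the 16-level strips of [1]. At the fan-ins of Table I, the logarithmic regime needs a longer $\lambda$ than that of [12].
4. **Scope.** Readout energy is not estimated, so we claim no whole-chip power figure. Theorem 1 does not cover circuits that digitize or precompute partial sums, or that adapt their drive during a decision. Memcapacitive [13] and optical [14] computing are also outside the comparison.

## VII. SUMMARY

Linear circuits with magnetoresistive synapses need energy quadratic in the fan-in for reliable threshold evaluation. A domain wall magnet that rotates channel spins, instead of polarizing its own current, avoids this limit. In the spin diffusion model, with a sufficiently long diffusion length, the probe energy falls to $O(kT\ln^2N)$ and the array energy becomes linear in $N$. The weights are independent of position. The main experimental requirement is to preserve a long spin lifetime beneath gated nanomagnets.

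### References

[1] M. Sharad, C. Augustine, G. Panagopoulos and K. Roy, "Spin-based neuron model with domain wall magnets as synapse," arXiv:1205.6022, 2012.

[2] A. Sengupta and K. Roy, "Encoding neural and synaptic functionalities in electron spin," arXiv:1711.02235, 2017.

[3] S. Jung *et al.*, "A crossbar array of magnetoresistive memory devices for in-memory computing," *Nature* 601, 211, 2022.

[4] S. K. Bandekar, A. Ganguly, D. Polley and D. Das, "Spintronic neuromorphic hardware using domain wall-based neurons and quantized synapses," arXiv:2605.22625, 2026.

[5] J. Hu *et al.*, "Using programmable graphene channels as weights in spin-diffusive neuromorphic computing," arXiv:1712.00550, 2017.

[6] S. Agarwal *et al.*, "Energy scaling advantages of resistive memory crossbar based computation and its application to sparse coding," *Front. Neurosci.* 9, 484, 2016.

[7] Y. G. Semenov, K. W. Kim and J. M. Zavada, "Spin field effect transistor with a graphene channel," *Appl. Phys. Lett.* 91, 153105, 2007.

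[8] J. C. Leutenantsmeyer, A. A. Kaverzin, M. Wojtaszek and B. J. van Wees, "Proximity induced room-temperature ferromagnetism in graphene probed with spin currents," arXiv:1601.00995, 2016.

[9] S. Kawakami, "Figure of merit associated with a variable-parameter one-port for RF switching and modulation," *IEEE Trans. Circuit Theory* 12, 1965.

[10] S. W. Director and R. A. Rohrer, "The generalized adjoint network and network sensitivities," *IEEE Trans. Circuit Theory* 16, 1969.

[11] D. Hsu, S. M. Kakade and T. Zhang, "A tail inequality for quadratic forms of subgaussian random vectors," *Electron. Commun. Probab.* 17, no. 52, 2012.

[12] M. Drögeler *et al.*, "Spin lifetimes exceeding 12 nanoseconds in graphene non-local spin valve devices," arXiv:1602.02725, 2016.

[13] K.-U. Demasius, A. Kirschen and S. Parkin, "Energy-efficient memcapacitor devices for neuromorphic computing," *Nat. Electron.* 4, 748, 2021.

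[14] R. Hamerly *et al.*, "Large-scale optical neural networks based on photoelectric multiplication," *Phys. Rev. X* 9, 021032, 2019.
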